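\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}

\begin{document}

\title{Buchsbaum space curves of diameter one and varieties of complexes}
\author{Claude}
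\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \noindent\textbf{Abstract.} Let $C\subset\pp^3$ be a curve whose
Rao module is concentrated in one degree. Kleppe determined the graded Betti
numbers of the generizations of $C$, up to ghost terms in three degrees. He
showed that the components of the Hilbert scheme through $(C)$ are generically
smooth and correspond bijectively to the minimal reductions of a 5-tuple of
Betti numbers. We give a short proof of these theorems, valid in any
characteristic. Changing the homogeneous ideal in a single degree produces a
module that is flat over the Hilbert scheme near $(C)$. Deforming its resolution
shows that, up to smooth morphisms, the Hilbert scheme is locally a variety of
complexes, and there the theorems reduce to linear algebra.

\smallskip
\noindent\textbf{AMS Subject Classification.} 14C05, 14H50, 13D02, 13D10.\par}

\section{Introduction}

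Our aim is to simplify the proof of Kleppe's description \cite{K2} of the
Hilbert scheme $\HH(d,g)$ near a space curve $C$ of diameter one, that is, a
curve whose Rao module is non-zero in exactly one degree $c$. The description
uses five graded Betti numbers of the ideal $I(C)$, which we list in the order
\begin{equation}\label{five}
(a_1,b_1,r,a_2,b_2):=
(\beta_{1,c+4},\,\beta_{2,c+4},\,\beta_{3,c+4},\,\beta_{1,c},\,\beta_{2,c}).
\end{equation}
Subtract $1$ from two adjacent positive entries, and repeat for as long as this
is possible. The possible outcomes correspond bijectively to the irreducible
components of $\HH(d,g)$ through $(C)$, and these components are generically
smooth (\cite{K2}, Thm.~5.10). This rests on a description of all generizations
of $C$ by three operations on minimal resolutions (\cite{K2}, Thm.~5.3 and
Cor.~5.7). We prove these results in full, as Theorem~\ref{generiz},
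Corollary~\ref{generic} and Theorem~\ref{components}.

The only proof we know is the original one. It realizes the operation (P1) by an
explicit deformation of matrices, and (P2) by linking, deforming and linking
back. To see that nothing else occurs, it proves a semi-continuity theorem using
$\Omega$-resolutions and linkage, followed by further inequalities for the
cohomology. To count components it also uses the unobstructedness criterion of
\cite{K1}. We replace all of these steps by one statement
(Theorem~\ref{model}): up to smooth morphisms, $\HH(d,g)$ at $(C)$ is the scheme
of complexes
\begin{equation}\label{cplx}
k^{b_2}\to k^{a_2}\to k^{r}\to k^{b_1}\to k^{a_1}
\end{equation}
at the origin, and the 5-tuple of a nearby curve is the homology of the
corresponding complex.

The reason is that $I(C)$ can fail to vary flatly only in degree $c$. We replace
this graded piece by a Koszul cokernel. The new module $J(C)$ does vary flatly,
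and \eqref{five} is the list of its Betti numbers in the single degree $c+4$
(Lemma~\ref{J}). Theorem~\ref{model} then follows from two routine lifting
arguments and one vanishing result (Proposition~\ref{vanish}). We use no result
of \cite{K1} or \cite{K2}, and the criterion of \cite{K1} comes out as a
by-product (Remark~\ref{sing}).

Several ideas have earlier sources. Studying the Hilbert scheme by deforming a
free resolution is Ellingsrud's method \cite{El}. Martin-Deschamps and Perrin
studied the case $r=1$ (\cite{MDP}, pp.~185--193). The three compositions in
\eqref{cplx} are counterparts of the three Yoneda pairings by which \cite{K1},
following Walter \cite{Wa} and Fl{\o}ystad \cite{F}, detects obstructions. The
order \eqref{five} occurs in a remark of Johannes Kleppe (\cite{K2}, Rem.~5.15),
and cancellation of adjacent Betti numbers in flat families is familiar from
Peeva \cite{P}. Our local model was suggested by the work of Eisenbud and
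Schreyer \cite{ES}, who obtain varieties of complexes from deformations of sums
of the bundles $\Omega^p$. We are not aware of an earlier use of $J(C)$ or of an
earlier statement of Theorem~\ref{model}.

\subsection{Notations and terminology}

The field $k$ is algebraically closed, $R=k[X_0,\dots,X_3]$ and
$\mm=(X_0,\dots,X_3)$. We identify $k$ with $R/\mm$. Curves in $\pp^3$ are
locally Cohen--Macaulay of pure dimension one. We write $I(C)=H^0_*(\sI_C)$,
$M(C)=H^1_*(\sI_C)$, $\gamma_C(v)=\dim I(C)_v$ and
$\beta_{j,v}=\dim\Tor^R_{j-1}(I(C),k)_v$.

Fix $d$, $g$ and $c$. Let $\HH\subseteq\HH(d,g)$ be the open subscheme of curves
with $M(C)_v=0$ for all $v\neq c$. We allow $M(C)=0$, and the \emph{5-tuple} of
any curve of $\HH$ is defined by \eqref{five}. Put
\[
A=\{c+1,c+2,c+3\}.
\]
The \emph{outer} Betti numbers are the $\beta_{j,v}$ with $v\notin A$.

Fixing all Betti numbers divides $\HH$ into finitely many constructible sets,
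the \emph{Betti strata}. A \emph{generization} of $C$ is a general curve $C'$ of
an irreducible closed set $V\ni(C)$. It is called \emph{trivial} if it has the
same Betti numbers as $C$, and a \emph{generic curve} of $V$ if $V$ is a
component. We always take $C'$ so general that the closure of a Betti stratum
contains $(C')$ only if it contains $V$. Hence the Betti numbers of a
generization of $C'$ are also those of a generization of $C$. As $\HH$ is open,
generizations and components through $(C)$ may be taken either in $\HH$ or in
$\HH(d,g)$.

\section{Background}

This section contains two known elementary facts, with their proofs.

\subsection{Deformations}

A deformation of a resolution gives a deformation of the curve.

\begin{lemma}\label{family}
Let $S=\Spec B$ be of finite type over $k$, and let $\dots\to L_1\to L_0$ be a
finite complex of finitely generated graded free $B\otimes_kR$-modules. Suppose
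that its fibre at a closed point $s$ resolves a module with associated sheaf
$\sI_C$, where $(C)\in\HH$. Then, after shrinking $S$ around $s$, the complex
resolves a $B$-flat module $N$, and $\widetilde N$ is isomorphic to the ideal
sheaf of a flat family of curves of $\HH$. Moreover a flat family of curves is
determined by the isomorphism class of its ideal sheaf.
\end{lemma}

\begin{proof}
Exactness and flatness near $s$ follow from the local criterion of flatness. The
kernel $\sK$ of $\widetilde L_0\to\widetilde N$ is flat over $S$. It is locally
free over $s$, since $C$ is Cohen--Macaulay, and hence also near $s$. The
maximal minors of $\sK\to\widetilde L_0$ define a map
\[
\widetilde N\to\sL:=\det\widetilde L_0\otimes(\det\sK)^{-1}.
\]
Over $s$ it is an isomorphism outside $C$, which has codimension two, so there
it is the inclusion $\sI_C\subset\sO_{\pp^3}$. Thus near $s$ the map is
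injective with flat cokernel, and $\sL$ is trivial.

The ideal sheaf $\sI$ of a flat family of curves has grade two. So
$\sI^\vee=\sO$, and $\sI$ is the image of the evaluation map
$\sI\otimes\sI^\vee\to\sO$. This proves the last assertion.
\end{proof}

\subsection{Minimal resolutions and Betti strata}

Let $(C)\in\HH$ and $I=I(C)$. The minimal resolution of $I$ has the form
\begin{equation}\label{rao}
0\to R(-c-4)^r\xrightarrow{\ \sigma\oplus0\ }R(-c-3)^{4r}\oplus F_2
\xrightarrow{\ \varphi\ }F_1\to I\to0,
\end{equation}
where $r=\dim M(C)$ and $\sigma$ consists of $r$ copies of the column
$(X_0,\dots,X_3)^{tr}$ (Rao \cite{R}, Thm.~2.5). Indeed $I$ has depth at least
two, and by local duality the dual of the leftmost map presents
$\Ext^2_R(I,R)\cong k(c+4)^r$. It is therefore the sum of the minimal
presentation of this module and a zero map.

We call $C$ \emph{tight in degree $j$} if $R(-j)$ is not a summand of both $F_1$
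and $F_2$. The difference of its multiplicities in $F_1$ and $F_2$ can be read
off from $r$ and the Hilbert series of $I$. Hence
\begin{equation}\label{tight}
\text{if $C$ is tight in degree $j$, then $\gamma_C$ and $r$ determine
$\beta_{1,j}$ and $\beta_{2,j}$.}
\end{equation}

The next lemma goes back to \cite{B}, \cite{MDP} and \cite{K1}; cf.\ \cite{K2},
Thm.~2.8 and Prop.~3.5.

\begin{lemma}\label{strata}
{\rm(a)} The Betti strata of $\HH$ are irreducible.

{\rm(b)} If $R(-j)$ is a summand of both $F_1$ and $F_2$, then $C$ has a
generization whose minimal resolution has the terms obtained by deleting it from
both.
\end{lemma}

\begin{proof}
Fix the free modules and the map $\sigma\oplus0$ in \eqref{rao}. The maps
$\varphi$ with $\varphi\circ(\sigma\oplus0)=0$ form a vector space. Those for
which the complex resolves the ideal of a curve of $\HH$ form an open subset
$\Phi$ with a morphism $\Phi\to\HH$. This follows from Lemma~\ref{family},
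because a module of projective dimension at most two is $H^0_*$ of its sheaf.
The stratum of $C$ is the image of the intersection of $\Phi$ with the linear
subspace $\varphi\otimes k=0$, which gives (a). For (b), take
$\varphi+\lambda\iota$ with $\lambda\in k$ general, where $\iota$ is the
identity between the two copies of $R(-j)$ and zero elsewhere.
\end{proof}

\section{The local structure of the Hilbert scheme}

In this section we define $J(C)$ and use it to compare $\HH$ with a scheme of
complexes. Recall that for a graded $R$-module $N$ the space $\Tor_i^R(N,k)_v$
is the $i$-th homology of the Koszul complex
\[
K(N)_v:\qquad 0\to N_{v-4}\to N_{v-3}^4\to N_{v-2}^6\to N_{v-1}^4\to N_v\to0 .
\]

\begin{definition}
Let $B$ be a finitely generated $k$-algebra, let $D\in\HH(B)$ be a family of
curves, and let $I=H^0_*(\sI_D)$. Using the Koszul differential, define
$J=J(D)$ by
\[
J_v=I_v\quad(v\neq c),\qquad J_c=\coker\,(I_{c-2}^6\to I_{c-1}^4).
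\]
The four variables act on $J_{c-1}$ by the four inclusions
$I_{c-1}\to I_{c-1}^4$, on $J_c$ through the natural map $J_c\to I_c$, and in
the other degrees as they do on $I$.
\end{definition}

The relations defining $J_c$ say precisely that the variables commute on
$J_{c-2}$. So $J$ is a graded module, with a homomorphism $J\to I$ that is
bijective outside degree $c$. In particular $\widetilde J=\sI_D$.

\begin{lemma}\label{J}
{\rm(a)} $J(D)$ is flat over $B$ and commutes with base change.

{\rm(b)} For $(C)\in\HH$, the dimensions of $\Tor_i^R(J(C),k)_v$ for
$i=0,\dots,4$ are
\[
\begin{array}{ll}
(0,0,0,0,0)&\text{if } v=c,\\
(a_1,b_1,r,a_2,b_2)&\text{if } v=c+4,\\
(\beta_{1,v},\beta_{2,v},0,0,0)\quad&\text{if } v<c\text{ or }v>c+4.
\end{array}
\]
\end{lemma}

\begin{proof}
(a) For $v\neq c$ the sheaf $\sI_D(v)$ has no $H^1$ on any fibre. So $I_v$ is
projective over $B$ and commutes with base change (\cite{H}, III.12.11). Then
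the cokernel $J_c$ commutes with base change too. It is projective because
\begin{equation}\label{left}
0\to I_{c-4}\to I_{c-3}^4\to I_{c-2}^6\to I_{c-1}^4
\end{equation}
is a complex of projective modules that is exact on every closed fibre. Indeed
$\Tor_i^R(I(C),k)_c=0$ for $i\geq2$ and $(C)\in\HH$, by \eqref{rao}.

(b) The complex $K(J)_c$ is exact by \eqref{left} and the definition of $J_c$.
For $v<c$ and for $v>c+4$ we have $K(J)_v=K(I)_v$. Finally $K(J)_{c+4}$ arises
from $K(I)_{c+4}$ on replacing its leftmost term $I_c$ by $J_c$, so the homology
in positions $0,1,2$ is unchanged. By \eqref{rao} the sequence
$0\to I_c\to I_{c+1}^4\to I_{c+2}^6$ is exact. The homology in positions $3$ and
$4$ is therefore the cokernel and the kernel of $J_c\to I_c$. These are
$H_0(K(I)_c)$ and $H_1(K(I)_c)$, of dimensions $a_2$ and $b_2$.
\end{proof}

By (a) the Hilbert function of $J(C)$ is locally constant on $\HH$. Thus
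\begin{equation}\label{hf}
\text{generization preserves $\gamma(v)$ for $v\neq c$, and preserves
$\gamma(c)-a_2+b_2$.}
\end{equation}
By (b) the outer Betti numbers of $C$ are the dimensions of the pieces of the
bigraded vector space
\[
T(C)=\bigoplus_i\bigoplus_{v\notin A}T_{i,v},\qquad
T_{i,v}=\Tor_i^R(J(C),k)_v .
\]
Let $W(C)$ be the affine scheme of \emph{differentials} on $T(C)$, that is, of
systems of linear maps $\delta:T_{i,v}\to T_{i-1,v}$ with $\delta^2=0$. It is
the product of an affine space and the scheme of complexes \eqref{cplx}.

\begin{theorem}\label{model}
Let $(C)\in\HH$. There are a $k$-scheme $U$ of finite type, a closed point
$\partial\in U$ and smooth morphisms
\[
\HH\xleftarrow{\ \pi\ }U\xrightarrow{\ \tau\ }W(C),\qquad
\pi(\partial)=(C),\quad\tau(\partial)=0,
\]
such that for every closed point $z\in U$ the homology of $(T(C),\tau(z))$ is
isomorphic to $T(\pi(z))$ as a bigraded vector space.
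\end{theorem}

Write $J=J(C)$ and $T=T(C)$. Let $(L,\partial)$ be the minimal free resolution
of $J$. It has length at most four, and
$T=\bigoplus_{v\notin A}(L\otimes k)_v$. Let $E=\End_R(L)_0$ be the complex with
\[
E^n=\bigoplus_i\Hom_R(L_i,L_{i-n})_0
\]
whose differential is the graded commutator with $\partial$. Reduction modulo
$\mm$ gives a surjective homomorphism of algebras $E\to\End_k(T)_0$ sending
$\partial$ to $0$. Its kernel $E'$ is a subcomplex of $E$. The theorem will
follow from this vanishing result.

\begin{proposition}\label{vanish}
$H^2(E')=0$.
\end{proposition}

\begin{proof}
Let $G=\Hom_R(L,R)$, a complex in degrees $0,\dots,4$. Outside degree $c$ the
modules $J$ and $I(C)$ have the same local cohomology. So $H^i_\mm(J)$ is
concentrated in degree $c$ for $i\leq2$. By local duality,
$H^q(G)=\Ext_R^q(J,R)$ is a sum of copies of $k(c+4)$ for $q\geq2$. Consider the
K\"unneth spectral sequence (\cite{We}, Thm.~5.6.4)
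\[
\Tor_p^R(H^q(G),k)\ \Longrightarrow\ H^{q-p}(G\otimes k)=G^{q-p}\otimes k,
\]
with edge maps $e_q:H^q(G)\otimes k\to G^q\otimes k$. For $q\geq2$ the term on
the left lives in degree $p-c-4$. This has two consequences.

(i) For $q\geq1$ the cokernel of $e_q$ is filtered by subquotients of the
$\Tor_p^R(H^{q+p}(G),k)$ with $1\leq p\leq3$. So $e_q$ is surjective in degree
$-v$ for all $v\notin A$.

(ii) For $q\geq2$ the kernel of $e_q$ is filtered by subquotients of the
$\Tor_p^R(H^{q+p-1}(G),k)$ with $p\geq2$. These vanish in degree $-c-4$, where
$H^q(G)=H^q(G)\otimes k$ lives. So $e_q$ is injective.

Let $P$ be the kernel of the surjection of complexes $G\to G\otimes k\to T^*$,
where $T^*=\Hom_k(T,k)$ has zero differential. By (i) and (ii), the map
$H^q(G)\to H^q(T^*)$ is surjective for $q\geq1$ and injective for $q\geq2$.
Hence $H^q(P)=0$ for $q\geq2$. Now $E=(L\otimes_RG)_0$ and
$\End_k(T)_0=(L\otimes_RT^*)_0$, so $E'=(L\otimes_RP)_0$. The complex
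$L\otimes_RP$ has a finite filtration with quotients $L_i\otimes_RP[i]$,
$i\geq0$. Each of these has $H^2=L_i\otimes_RH^{2+i}(P)=0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{model})]
Let $Z$ be the subscheme of the vector space $E^1$ defined by $z^2=0$. The map
$E\to\End_k(T)_0$ induces $\tau:Z\to W(C)$. We take for $U$ a small affine
neighbourhood of $\partial$ in $Z$.

\emph{Construction of $\pi$.} By Lemma~\ref{family} the universal complex over
$U$ resolves a flat module $N$ with $\widetilde N\cong\sI_D$, for a family $D$
given by a morphism $\pi:U\to\HH$. We claim that $N\cong J(D)$ if $U$ is small
enough. For $v\neq c$ the natural map $N_v\to H^0(\sI_D(v))$ is a map of
projective modules that is bijective at $\partial$. It is bijective on all of
$U$ for $|v|\gg0$. After shrinking $U$ it is therefore bijective for all
$v\neq c$. By Lemma~\ref{J}(b) no $L_i$ has a generator of degree $c$, so
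$K(N)_c$ is exact. Thus $N_c=\coker(N_{c-2}^6\to N_{c-1}^4)$, which proves the
claim.

By base change, $(B\otimes_kL,z)$ resolves $J(\pi(z))$ for every finitely
generated $k$-algebra $B$ and every $z\in U(B)$. Taking $B=k$ and reducing
modulo $\mm$ gives the assertion on homology.

It remains to prove smoothness at $\partial$, since we may then shrink $U$
again. We use the infinitesimal criterion. Let $B'\to B$ be a surjection of
local Artin $k$-algebras with residue field $k$ and one-dimensional kernel
$k\epsilon$, and let $z\in U(B)$ reduce to $\partial$.

\emph{Smoothness of $\pi$.} Let $D'\in\HH(B')$ lift $\pi(z)$. By
Lemma~\ref{J}(a), $J(D')$ is a flat lifting of $J(\pi(z))$. So the resolution
$(B\otimes_kL,z)$ lifts to a resolution $(B'\otimes_kL,z')$ of $J(D')$: lift the
generators, note that the kernel is again a flat lifting, and repeat. The
families $\pi(z')$ and $D'$ have isomorphic ideal sheaves, so they are equal by
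Lemma~\ref{family}.

\emph{Smoothness of $\tau$.} Let $\delta'\in W(C)(B')$ lift $\tau(z)$. As
$E\to\End_k(T)_0$ is onto, some $y\in B'\otimes_kE^1$ lifts both $z$ and
$\delta'$. Then $y^2=\epsilon o$ with $o\in(E')^2$. Since $y$ commutes with
$y^2$, we have $\partial o=o\partial$. By Proposition~\ref{vanish},
$o=\partial u+u\partial$ for some $u\in(E')^1$. Now $y-\epsilon u$ has square
zero and still lifts $z$ and $\delta'$.
\end{proof}

A \emph{cancellation} subtracts $1$ from two adjacent positive entries, either
of the 5-tuple \eqref{five} or of a pair $(\beta_{1,v},\beta_{2,v})$ with $v<c$
or $v>c+4$.

\begin{corollary}\label{outer}
Let $(C)\in\HH$. The outer Betti numbers of the generizations of $C$ are exactly
those obtained from the outer Betti numbers of $C$ by a sequence, possibly
empty, of cancellations.
\end{corollary}

\begin{proof}
In a suitable basis, a differential $\delta$ on $T$ is given by disjoint pairs
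of basis vectors $e\in T_{i,v}$, $e'\in T_{i-1,v}$, with $\delta e=e'$ and all
other basis vectors mapping to zero. Any choice of such pairs defines a
differential. So the homology dimensions of differentials on $T$ are exactly the
results of sequences of cancellations. Every generization of $C$ lies in the
open set $\pi(U)$, which gives one inclusion.

Conversely let $\delta\neq0$ be a differential. The line $\ell=k\delta$ lies in
$W(C)$, and $\tau^{-1}(\ell)$ is smooth over $\ell$. Its component $Y$ through
$\partial$ therefore dominates $\ell$. The set $\pi(Y)$ is irreducible and
contains $(C)$, and for its general curve $C'$ the space $T(C')$ is the homology
of $\delta$.
\end{proof}

\section{Generizations and components}

We now deduce Kleppe's theorems. They involve the following operations on the
terms of \eqref{rao}.
\begin{itemize}
\item[(Qj)] Delete a summand $R(-j)$ from both $F_1$ and $F_2$.
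\item[(P1)] Lower $r$ by one, and replace a summand $R(-c-4)$ of $F_2$ by
$R(-c-3)^4$.
\item[(P2)] Lower $r$ by one, replace a summand $R(-c)$ of $F_1$ by
$R(-c-1)^4$, and add $R(-c-2)^6$ to $F_2$.
\end{itemize}
In (P1) and (P2), new summands of $F_1$ or $F_2$ may be deleted together with
equal summands of the other module (cf.\ \cite{K2}, Rem.~5.1).

On the outer Betti numbers, (P1), (P2) and the (Qj) with $j\notin A$ are exactly
the cancellations. From left to right, the four adjacent pairs in \eqref{five}
correspond to (Q($c+4$)), (P1), (P2) and (Qc). The operations (Qj) and (P1)
preserve $\gamma$. The operation (P2) subtracts the Koszul resolution of $k(-c)$
from the alternating sum of the terms, so its only effect on $\gamma$ is to
lower $\gamma(c)$ by one. Hence all the operations preserve the numbers in
\eqref{hf}.

\begin{definition}[cf.\ \cite{K2}, Def.~5.2]
A generization is generated by {\rm(PQ)} if it is reached by a chain of
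generizations, each of which is trivial or changes the minimal resolution by one
of these operations. It is generated by ${\rm(Q}_A)$ if only the {\rm(Qj)} with
$j\in A$ are used.
\end{definition}

\begin{theorem}[\cite{K2}, Thm.~5.3]\label{generiz}
Let $C\subset\pp^3$ be a curve of diameter one, with Rao module in degree $c$.
Every generization $C'$ of $C$ in $\HH(d,g)$ has a generization $C''$ generated
by ${\rm(Q}_A)$ which is also a generization of $C$ generated by {\rm(PQ)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{strata}(b) there are generizations $C_0$ of $C$ and $C''$ of $C'$,
both generated by ${\rm(Q}_A)$, that are tight in all degrees of $A$. Their outer
Betti numbers are those of $C$ and $C'$. By Corollary~\ref{outer}, a sequence of
$n\geq0$ cancellations leads from the former to the latter. Applying
Corollary~\ref{outer} and Lemma~\ref{strata}(b) repeatedly, we find
$C_1,\dots,C_n$, all tight in $A$, such that $C_i$ is a generization of
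$C_{i-1}$ realizing the $i$-th cancellation.

Apply the corresponding operation to the terms of the resolution of $C_{i-1}$,
deleting as many new summands as possible. The result is tight in $A$ and has
the outer Betti numbers of $C_i$. By \eqref{hf} it also has the Hilbert function
of $I(C_i)$. By \eqref{tight} it therefore has all the Betti numbers of $C_i$.
So $C_n$ is generated by (PQ).

Likewise \eqref{hf} and \eqref{tight} show that $C_n$ and $C''$ have the same
Betti numbers. Their stratum is irreducible, so its general curve is a trivial
generization of both. We replace $C''$ by this curve.
\end{proof}

A 5-tuple is \emph{minimal} if it admits no cancellation. It \emph{specializes}
to any 5-tuple from which it can be obtained by cancellations.

\begin{corollary}[\cite{K2}, Cor.~5.7]\label{generic}
Let $C$ be as above, and let $C'$ be a generic curve of a component of
$\HH(d,g)$ through $(C)$. Then $C'$ is a generization of $C$ generated by
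{\rm(PQ)}, and its Betti numbers satisfy
\begin{gather*}
\beta'_{2,c+4}\,\beta'_{3,c+4}=\beta'_{1,c}\,\beta'_{3,c+4}=0,\qquad
\beta'_{1,c+3}\,(\beta'_{2,c+3}-4\beta'_{3,c+4})=0,\\
\beta'_{1,j}\,\beta'_{2,j}=0\quad\text{for }j\neq c+3 .
\end{gather*}
Its 5-tuple is minimal and, given $C$, determines all Betti numbers of $C'$.
\end{corollary}

\begin{proof}
The Betti numbers are constant near $(C')$, so every generization of $C'$ is
trivial. Theorem~\ref{generiz} now gives the first assertion. By
Corollary~\ref{outer} no cancellation is possible for $C'$, and by
Lemma~\ref{strata}(b) it is tight in every degree. These are the displayed
equations. The last assertion follows from \eqref{hf} and \eqref{tight}.
\end{proof}

\begin{theorem}[\cite{K2}, Thm.~5.10]\label{components}
Let $C\subset\pp^3$ be a curve of diameter one. Taking the 5-tuple of the
generic curve is a bijection from the irreducible components of $\HH(d,g)$
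through $(C)$ onto the minimal 5-tuples that specialize to the 5-tuple of $C$.
All these components are generically smooth.
\end{theorem}

\begin{proof}
The map is well defined by Corollaries~\ref{outer} and~\ref{generic}. If two
components have the same image, their generic curves lie in the same Betti
stratum, by Corollary~\ref{generic}. The closure of this stratum is irreducible
and contains both components, so they coincide.

By Corollary~\ref{outer}, a minimal 5-tuple that specializes to that of $C$
belongs to the general curve $D$ of some irreducible set $V\ni(C)$. Choose a
component containing $V$. Its generic curve is a generization of $D$, and has
the same 5-tuple by Corollary~\ref{outer} and minimality. So the map is
surjective.

Finally apply Theorem~\ref{model} to a generic curve $C'$. As no cancellation is
possible, $T_{i,v}$ and $T_{i-1,v}$ are never both non-zero. So
$W(C')=\Spec k$. Hence $U$ is smooth over $k$, and $\HH$ is smooth at $(C')$.
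\end{proof}

\begin{remark}\label{sing}
Theorem~\ref{model} also describes the singularities. The scheme $W(C)$ is cut
out of a vector space by homogeneous quadrics, namely the entries of the three
compositions in \eqref{cplx}. It is smooth at $0$ exactly when there are no such
entries. For $r\neq0$, the point $(C)$ is therefore singular on $\HH(d,g)$ if
and only if one of $a_1b_1$, $b_1a_2$, $a_2b_2$ is non-zero. This is the
criterion of \cite{K1}, Thm.~1.3. Moreover schemes of complexes are reduced
\cite{DS}, so $\HH$ is reduced at every point.
\end{remark}

\begin{example}
Suppose that $(a_1,b_1,r,a_2,b_2)=(0,1,r,1,0)$ with $r\geq1$. Up to smooth
factors the singularity of $\HH(d,g)$ at $(C)$ is $x_1y_1+\dots+x_ry_r=0$. For
$r=1$ two components meet in codimension one, as they do at Sernesi's curve in
$\HH(18,39)$. For $r\geq2$ there is one component, singular in codimension
$2r-1$. This agrees with \cite{K2}, Ex.~6.2.
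\end{example}

\end{document}
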